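\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rmk}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem*{mthm}{Main Theorem}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textnormal{(\roman{enumi})}}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HZ}{\mathcal{HZ}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
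\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\hol}{hol}

\title{Relations between Multiple Zeta Values of Higher Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multiple zeta values of genus $g$ are the iterated integrals of Enriquez's differential forms along the A- and B-cycles of a punctured Riemann surface. The forms are labelled by strings of indices in $\{1,\dots,g\}$. For every $g\geq 2$, we find all algebraic relations, in all weights and lengths, between the values whose labels avoid one fixed index. They are generated by the shuffle relations, the normalization of the forms and the defining relation of the surface group. These values therefore generate a polynomial algebra, and we count its generators by a closed formula. If all indices are allowed, the algebra generated over $\C$ is still polynomial, and for $g\geq 3$ its generators are counted by the image of the Johnson homomorphism.
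\end{abstract}

\section{Introduction}

1.1. {\bf Elliptic multiple zeta values.}
Enriquez's elliptic multiple zeta values \cite{E1} are iterated integrals of the coefficients of the Kronecker series along the two cycles of a punctured elliptic curve. Each of them has a \textit{weight} and a \textit{length}. Matthes \cite{M1} considered three questions about them: what are all the relations, how many independent values are there of a given weight and length, and is the weight a grading? He answered these in length two, where the shuffle and Fay relations are complete and leave $\lfloor N/3\rfloor+1$ independent A-cycle values in odd weight $N$. The first two questions have recently been settled in length three \cite{CLZ,L3}.

In arbitrary length, elliptic multiple zeta values are governed by the Lie algebra generated by certain derivations $\varepsilon_{2j}$ \cite{BMS,M2,LMS}. Cusp forms produce relations in this Lie algebra \cite{HM}, and its dimensions are unknown. It is also unknown whether it is cut out by the elliptic associator equations (\cite{E2}, Conjecture~10.1). We do not solve these genus one problems. We show instead that Matthes's three questions have complete answers for a large family of values in every genus $g\geq 2$.
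\bigskip

\noindent
1.2. {\bf Multiple zeta values of higher genus.}
On a punctured Riemann surface of genus $g$, the role of the Kronecker series is taken over by a family of one-forms $\omega_J$, constructed by Enriquez \cite{E3}. Here $J$ is a non-empty string of \textit{indices} in $\{1,\dots,g\}$, and the strings with one entry give the normalized holomorphic differentials. We call the regularized iterated integrals
\begin{equation}\label{eqn:values}
I^{\gamma}(J_1,\dots,J_l)=\int_{\gamma}\omega_{J_1}\cdots\omega_{J_l},\qquad \gamma\in\{A_1,B_1,\dots,A_g,B_g\},
\end{equation}
\textit{multiple zeta values of genus $g$}. The length of \eqref{eqn:values} is $l$, and its weight is $\sum_r(|J_r|-1)$. They are functions on Teichm\"uller space, and the simplest non-constant ones are the entries of the period matrix.

The A-cycle values were introduced by Baune, Broedel, Im, Ji and Moeckli \cite{BBIJM}, who found several families of relations between them. Fay identities in higher genus are studied in \cite{DS}. As far as we know, no system of relations has been proved complete so far.

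Three kinds of relations are evident. The first are the \textit{shuffle relations}. The second, the \textit{normalization}, expresses the A-cycle values of length one by Bernoulli numbers. The third is the \textit{surface relation}, which says that the product of the commutators of the cycles is a small loop around the puncture. All three are written out in Proposition~\ref{prop:rel}.
\bigskip

\noindent
1.3. {\bf The main result.}
For $1\leq k\leq g$, let $\HZ_{g,k}$ be the $\Q$-algebra generated by those values \eqref{eqn:values} in which all indices of $J_1,\dots,J_l$ are at most $k$. The path $\gamma$ may still be any of the $2g$ cycles. A value of weight $N$ and length $l$ is said to have \textit{type} $(N+1,l)$ if $\gamma$ is an A-cycle, and type $(N,l+1)$ if $\gamma$ is a B-cycle. With $\mu$ the M\"obius function, put
\begin{equation}\label{eqn:witt}
W_{m,n}=\frac{1}{m+n}\sum_{e\mid\gcd(m,n)}\mu(e)\binom{(m+n)/e}{m/e}k^{(m+n)/e},\qquad W_{-1,n}=0.
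\end{equation}

\begin{mthm}
Let $1\leq k<g$. All polynomial relations between the multiple zeta values of genus $g$ with indices at most $k$ follow from the shuffle relations, the normalization and the surface relation. The algebra $\HZ_{g,k}$ is a polynomial algebra over $\Q$, with exactly
\begin{equation}\label{eqn:D}
D_{m,n}=g\,(W_{m-1,n}+W_{m,n-1})-W_{m,n}
\end{equation}
generators of type $(m,n)$, for all $m\geq 0$ and $n\geq 2$.
\end{mthm}

No new relations appear if the coefficients are allowed to be complex numbers, or even arbitrary functions on the moduli space (Theorem~\ref{thm:main}). This also proves the analogue for $\HZ_{g,k}$ of Matthes's weight grading conjecture (Corollary~\ref{cor:weight}). For the values which look exactly like A-elliptic multiple zeta values, we find that the genus one relations in length two hold unchanged in every genus, while nothing beyond their consequences and the shuffle relations survives in large genus (Corollary~\ref{cor:handle}).

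The hypothesis $k<g$ cannot be dropped (Remark~\ref{rmk:sharp}). For $k=g$, we prove that the $\C$-algebra of all values is the coordinate ring of a prounipotent subgroup of the Zariski closure of the mapping class group (Theorem~\ref{thm:all}). For $g\geq 3$, counting all multiple zeta values of genus $g$ thus amounts to computing the image of the Johnson homomorphism.

The proof has three steps. First, we compute the algebra defined by the three kinds of relations, which gives \eqref{eqn:D} as an upper bound. Second, we prove a transformation law: changing the marking of a curve by a mapping class $f$ changes its multiple zeta values by the unipotent factor in a Gauss decomposition of $f$ (Theorem~\ref{thm:gauss}). Third, we show that these factors fill out the whole space of solutions of the relations. This comes down to the fact that one spare handle is enough to build every tree from tripods (Proposition~\ref{prop:app}).

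Some of these ideas have earlier sources. The link between algebraic independence of periods and monodromy is due, in the mixed case, to Andr\'e \cite{An}. The filtration attached to a system of A-cycles was studied by Hain \cite{H3}. In genus one, Theorem~\ref{thm:all} is essentially known \cite{E2,M2,LMS}. That many spare handles make mapping class group orbits as large as possible is familiar, for maps to finite groups, from \cite{DT}.
\bigskip

\noindent
1.4. {\bf Plan of the paper.}
Section~\ref{sec:prelim} recalls Enriquez's forms and the facts from Hodge theory that we use. Section~\ref{sec:values} introduces the values and their evident relations, and proves the transformation law. The main results are stated and proved in Section~\ref{sec:main}. The statement about trees is proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

2.1. {\bf Free Lie algebras.}
Let $L$ be the free Lie algebra over $\Q$ on $x_1,y_1,\dots,x_g,y_g$. The \textit{weight} of a monomial is the number of letters $x_i$ in it, its \textit{length} is the number of letters $y_i$, and its \textit{degree} is the sum of the two. A superscript $(m,n)$ denotes the component of weight $m$ and length $n$. Series are always completed with respect to the degree. We set
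\[
c=\sum_{i=1}^g[x_i,y_i],\qquad \tilde y_i=\frac{\ad(x_i)}{e^{\ad(x_i)}-1}(y_i).
\]
By Lazard elimination, the ideal $\fn\subset L$ spanned by the monomials of positive length is a free Lie algebra on the elements
\[
y_J=\ad(x_{i_1})\cdots\ad(x_{i_s})(y_j),\qquad J=(i_1,\dots,i_s,j).
\]
In particular, $[\fn,\fn]$ is the part of length at least two.

Let $L_k$ be the free Lie algebra on the $x_i,y_i$ with $i\leq k$, and let $\pr:L\to L_k$ be the morphism that kills the other generators. By Witt's formula, $L_k^{(m,n)}$ has dimension $W_{m,n}$.
\bigskip

\noindent
2.2. {\bf Marked curves.}
Let $\Pi$ be the free group on $A_1,B_1,\dots,A_g,B_g$, and let $C=\prod_{i=1}^gB_iA_iB_i^{-1}A_i^{-1}$. A \textit{marked curve} $t=(\Sigma,P,v,\iota)$ consists of a compact Riemann surface $\Sigma$ of genus $g\geq1$, a point $P\in\Sigma$, a non-zero tangent vector $v$ at $P$, and a \textit{marking}, that is, an isomorphism
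\[
\iota:\Pi\longrightarrow\pi_1(\Sigma\setminus\{P\},v)
\]
which sends $C$ to the small clockwise loop around $P$. Here $v$ is a tangential base point (\cite{De}, \S~15), and paths are composed from left to right.

By the Dehn--Nielsen theorem, every marking comes from a standard system of A- and B-cycles, and
\[
\Gamma=\{f\in\Aut(\Pi)\mid f(C)=C\}
\]
is the mapping class group of a surface of genus $g$ with one boundary component. It acts simply transitively on the markings of $(\Sigma,P,v)$, by $tf=(\Sigma,P,v,\iota\circ f)$. The set $\cT$ of isomorphism classes of marked curves is the universal covering of the moduli space $\cM$ of triples $(\Sigma,P,v)$, which is a smooth algebraic variety with fundamental group $\Gamma$.
\bigskip

\noindent
2.3. {\bf Differential forms on a marked curve.}
Fix a marked curve. Let $\widetilde\Sigma\to\Sigma$ be the covering whose group is the quotient of $\Pi$ by the normal closure of $A_1,\dots,A_g$. Choose a lift $\tilde v$ of $v$, at a point $\widetilde P$, and lift all loops so that they start at $\tilde v$. Define a homomorphism $\chi$ on $\Pi$ by $\chi(A_i)=1$ and $\chi(B_i)=e^{x_i}$. Up to conventions, the next result is contained in \cite{E3}. We include the short proof.

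\begin{prop}\label{prop:K}
There is a unique series $K=\sum_J\omega_J\,y_J$ of meromorphic one-forms on $\widetilde\Sigma$, with at most simple poles above $P$ and no other poles, such that
\[
\gamma^*K=\chi(\gamma)K\chi(\gamma)^{-1}\quad(\gamma\in\Pi),\qquad \int_{A_i}K=\tilde y_i\quad(1\leq i\leq g).
\]
\end{prop}
\begin{proof}
Let $M$ be a finite-dimensional unipotent complex representation of the covering group, and let $\mathcal E$ be the associated flat bundle on $\Sigma$. We claim that integration along the lifted A-cycles is an isomorphism
\[
H^0(\Sigma,\mathcal E\otimes\Omega^1(P))\longrightarrow M^g.
\]
For $M=\C$ this is classical, since $H^0(\Omega^1(P))=H^0(\Omega^1)$. As $H^1(\Omega^1(P))=0$, both sides are exact functors of $M$, and the claim follows by induction on $\dim M$. Apply it to the truncations of the length one part of $L\otimes\C$, on which $B_i$ acts by $e^{\ad(x_i)}$.
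\end{proof}
\bigskip

\noindent
2.4. {\bf The Hodge filtration.}
For $d\geq2$, let $R$ be the quotient of $\C[\pi_1(\Sigma\setminus\{P\},v)]$ by the $d$-th power of the augmentation ideal. The logarithms of the group elements generate a Lie subalgebra of $R$, the truncated Malcev Lie algebra. We use the following standard facts \cite{H1,HZ,H2}.

\begin{thm}[Hain]\label{thm:hain}
The algebra $R$ and its Malcev Lie algebra carry compatible mixed Hodge structures, which depend only on $(\Sigma,P,v)$ and have the following properties.
\begin{enumerate}
\item The weight filtration $W$ is given by the powers of the augmentation ideal. Its graded quotients are the Hodge structures $H_1(\Sigma)^{\otimes s}$, $0\leq s<d$.
\item Consider a closed element of Chen's bar construction on the smooth forms with logarithmic singularities at $P$, with fewer than $d$ factors in each term. If each term has at least $j$ factors of type $(1,0)$, then the regularized iterated integral of this element lies in the Hodge subspace $F^jR^{\vee}$.
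\item The truncated Malcev Lie algebras form an admissible, graded polarizable variation of mixed Hodge structure on $\cM$.
\end{enumerate}
\end{thm}

Part (iii) is needed only for Theorem~\ref{thm:all}.

\section{Multiple zeta values of higher genus}\label{sec:values}

3.1. {\bf Definition and first properties.}
For $\gamma\in\Pi$, let
\[
\hol(\gamma)=1+\int_\gamma K+\int_\gamma KK+\cdots
\]
be the series of iterated integrals along the lift of $\gamma$, regularized at the tangential end points $\tilde v$ and $\gamma\tilde v$.

\begin{dfn}
For $\gamma\in\{A_1,B_1,\dots,A_g,B_g\}$, the \textit{multiple zeta value of genus $g$} $I^{\gamma}(J_1,\dots,J_l):\cT\to\C$ is the coefficient of $y_{J_1}\cdots y_{J_l}$ in $\hol(\gamma)$. We write $\bA_i=\hol(A_i)$ and $\bB_i=\hol(B_i)$ for the generating series.
\end{dfn}

The weight and the length of a value are those of its monomial. The values with indices at most $k$ are the coefficients of the series $\pr(\bA_i)$ and $\pr(\bB_i)$.

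\begin{rmk}\label{rmk:elliptic}
For $g=1$, the form $\omega_J$ with $|J|=n+1$ is $(-2\pi i)^{-n}$ times the $n$-th coefficient of the Kronecker series, multiplied by the standard differential. Up to the choice of tangent vectors, one recovers the elliptic multiple zeta values of \cite{E1,M1} by multiplying the values of weight $N$ by $(\pm2\pi i)^N$.
\end{rmk}

The composition of paths formula and the equivariance of $K$ give
\[
\hol(\gamma\delta)=\hol(\gamma)\,\chi(\gamma)\hol(\delta)\chi(\gamma)^{-1}.
\]
Hence $\rho_t(\gamma):=\hol(\gamma)\chi(\gamma)$ defines a homomorphism on $\Pi$, for every marked curve $t$.
\bigskip

\noindent
3.2. {\bf The evident relations.}

\begin{prop}\label{prop:rel}
Multiple zeta values of genus $g$ satisfy the following relations.
\begin{enumerate}
\item \textnormal{(Shuffle relations)} The series $\log\bA_i$ and $\log\bB_i$ are Lie series in the $y_J$.
\item \textnormal{(Normalization)} The length one part of $\bA_i$ is $\tilde y_i$.
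\item \textnormal{(Surface relation)}
\begin{equation}\label{eqn:surface}
\prod_{i=1}^g(\bB_ie^{x_i})\,\bA_i\,(\bB_ie^{x_i})^{-1}\bA_i^{-1}=e^{c}.
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
By Ree's theorem, (i) is equivalent to the shuffle product formula for iterated integrals. Part (ii) holds by the construction of $K$.

The left hand side of \eqref{eqn:surface} is $\rho_t(C)$. Its logarithm is $-2\pi i$ times the residue of $K$ at $\widetilde P$, and so has pure length one. On the other hand, by (i) and (ii), this logarithm is congruent to $\sum_i(e^{\ad(x_i)}-1)\tilde y_i=c$ modulo $[\fn,\fn]$.
\end{proof}

Applying $\pr$ gives relations between the values with indices at most $k$, to which we give the same names.
\bigskip

\noindent
3.3. {\bf Change of the marking.}
Fix $d\geq2$. Let $V$ be the quotient of $L\otimes\C$ by the elements of degree at least $d$, and let $V^{\leq j}$ be its part of length at most $j$. Let $\fp$ be the Malcev Lie algebra of $\Pi$, truncated as in Section~2.4. Modulo degree two, the elements $\log\rho_t(A_i)$ and $\log\rho_t(B_i)$ form a basis, so $\rho_t$ induces an isomorphism
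\[
\theta_t:\fp\longrightarrow V.
\]
Let $F_t$ be the Hodge filtration, transported to $\fp$ by the marking.

\begin{prop}\label{prop:hodge}
For all $t\in\cT$ and all $j$, we have $\theta_t(F_t^{-j})=V^{\leq j}$.
\end{prop}
\begin{proof}
We work modulo degree $d$. The exponentials of the Lie elements of length zero form a contractible group. Hence there is a smooth map $\phi$ from $\widetilde\Sigma$ to this group with $\phi(\gamma z)=\chi(\gamma)\phi(z)$, and with $\phi=1$ near $\widetilde P$. The flat connection form
\[
\eta=\phi^{-1}K\phi+\phi^{-1}\mathrm d\phi
\]
descends to $\Sigma\setminus\{P\}$, and its regularized transport is $\rho_t$. The first summand of $\eta$ has length one and type $(1,0)$, with a simple pole at $P$. The second is smooth and has length zero.

By Theorem~\ref{thm:hain}(ii), the coefficient in $\rho_t$ of any word of length greater than $j$ therefore lies in $F^{j+1}R^\vee$. So the isomorphism from $R$ to the truncated free associative algebra, induced by $\rho_t$, maps $F^{-j}R$ into the span of the words of length at most $j$. By Theorem~\ref{thm:hain}(i), the two spaces have the same dimension, so the map is onto. It remains to restrict to Lie elements.
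\end{proof}

Let $Q\subset\Aut(V)$ be the group of Lie algebra automorphisms which preserve all the $V^{\leq j}$. Let $U\subset\Aut(V)$ be the unipotent group of those $u$ for which $u-1$ strictly raises the length. Then $Q\cap U=1$, and the Lie algebras of $Q$ and $U$ are complementary. Thus multiplication identifies $Q\times U$ with a Zariski open subset $QU$ of $\Aut(V)$. Let
\[
\nu:QU\longrightarrow U,\qquad qu\longmapsto u.
\]
The differential of $\nu$ at $1$ sends a derivation $D$ to the sum $D^+$ of those of its components which raise the length.

From now on, we fix a marked curve $t_0$ and identify $\fp$ with $V$ by $\theta_{t_0}$. Then all the $\theta_t$, and all elements of $\Gamma$, act as automorphisms of $V$.

\begin{thm}\label{thm:gauss}
We have $\theta_t\in U$ for all $t\in\cT$. Every $f\in\Gamma$ lies in $QU$, and
\[
\theta_{t_0f}=\nu(f).
\]
\end{thm}
\begin{proof}
The automorphism $\theta_t$ maps $\log\rho_{t_0}(\gamma)$ to $\log\rho_t(\gamma)$. For every $t$, the elements $\log\rho_t(A_i)$ generate the ideal $\fn$ of $V$, so $\theta_t$ preserves $\fn$. Since $\log\rho_t(B_i)\equiv x_i$ modulo $\fn$, it induces the identity on $V/\fn$. It therefore acts on $\fn/[\fn,\fn]$ as a map of $V/\fn$-modules. This map fixes the generators $\tilde y_i$, so it is the identity. Hence $\theta_t(x_i)-x_i$ has length at least one, and $\theta_t(y_i)-y_i$ has length at least two. This proves $\theta_t\in U$.

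The Hodge filtration does not depend on the marking, so $F_{t_0f}=f^{-1}F_{t_0}$. By Proposition~\ref{prop:hodge},
\[
f\theta_{t_0f}^{-1}(V^{\leq j})=f(F^{-j}_{t_0f})=F^{-j}_{t_0}=V^{\leq j}.
\]
Thus $f\theta_{t_0f}^{-1}\in Q$.
\end{proof}

For $g=1$ and $d=2$, this is the action of $\mathrm{SL}_2(\Z)$ on the upper half-plane by fractional linear maps.

\section{The algebra of multiple zeta values of higher genus}\label{sec:main}

We first compare $\HZ_{g,k}$ with the algebra defined by the evident relations, and prove the Main Theorem. We then turn to the two extreme cases $k=g$ and $k=1$.
\bigskip

\noindent
4.1. {\bf The formal algebra and the monodromy algebra.}

\begin{dfn}
The \textit{formal algebra} $\cF_{g,k}$ is the commutative $\Q$-algebra generated by symbols $I^\gamma(J_1,\dots,J_l)$ with indices at most $k$, subject to the images under $\pr$ of the relations of Proposition~\ref{prop:rel}.
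\end{dfn}

There is a surjection $\cF_{g,k}\to\HZ_{g,k}$. Recall from the introduction that an A-cycle value of weight $N$ and length $l$ has type $(N+1,l)$, and a B-cycle value has type $(N,l+1)$. The values of type $(m,1)$ are rational numbers, so we only consider types $(m,n)$ with $m\geq0$ and $n\geq2$. We order them by
\[
(m',n')\preceq(m,n)\quad\Longleftrightarrow\quad n'\leq n\ \text{ and }\ m'+n'\leq m+n.
\]

\begin{dfn}
Let $\cG\subset\Aut(V)$ be the Zariski closure of the image of $\Gamma$, and let $\fg$ be its Lie algebra. The \textit{graded monodromy algebra} $\fj$ is the span of the lowest degree components of the elements of $\fg$.
\end{dfn}

The group $\cG$ is an extension of $\Sp_{2g}$ by a unipotent group, and $\fj$ is a graded Lie algebra of derivations of $V$. We say that a derivation has \textit{type} $(m,n)$ if it raises the weight by $m-1$ and the length by $n-1$. Since $\fj$ contains $\mathfrak{sp}_{2g}$, it is the sum of its components $\fj^{(m,n)}$ of the various types. These do not depend on $d$ once $d\geq m+n$.

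For $g=1$, the algebra $\fj$ contains the derivations $\varepsilon_m$, of type $(m,2)$, for all even $m\geq0$ \cite{E2,HM}. For $g\geq3$, it is the sum of $\mathfrak{sp}_{2g}$ and the complexified image of the Johnson homomorphism \cite{H2}. Neither fact is used for the Main Theorem.
\bigskip

\noindent
4.2. {\bf Statement of the main results.}

\begin{thm}\label{thm:main}
Let $1\leq k<g$.
\begin{enumerate}
\item Fix any triple $(\Sigma,P,v)$. An element of $\cF_{g,k}\otimes\C$ which vanishes for every marking of $(\Sigma,P,v)$ is zero. In particular, $\cF_{g,k}\cong\HZ_{g,k}$, and $\Q$-linearly independent elements of $\HZ_{g,k}$ remain linearly independent over the ring of all functions $\cM\to\C$.
\item The algebra $\HZ_{g,k}$ is a polynomial algebra on a set consisting of $D_{m,n}$ generators of each type $(m,n)$. The generators of type $\preceq(m,n)$ generate the same subalgebra as the values of type $\preceq(m,n)$.
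\end{enumerate}
\end{thm}

\begin{cor}\label{cor:weight}
Let $1\leq k<g$, and multiply the values of weight $N$ by $(2\pi i)^N$, as in Remark~\ref{rmk:elliptic}. Then the $\Q$-algebra generated by the values with indices at most $k$ is graded by the weight.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:main}(i), $\HZ_{g,k}\otimes\C$ embeds into the functions on $\cT$. As $\pi$ is transcendental, the sum of the spaces $(2\pi i)^N\HZ_{g,k}$ is direct.
\end{proof}

\begin{thm}\label{thm:all}
Let $g\geq1$. The Zariski closure of $\{\theta_t\mid t\in\cT\}$ is the group $\cG\cap U$. The $\C$-algebra generated by all multiple zeta values of genus $g$ and of type $\preceq(m,n)$ is a polynomial algebra in
\[
\sum_{(m',n')\preceq(m,n)}\dim\fj^{(m',n')}
\]
variables, the sum being over $m'\geq0$ and $n'\geq2$.
\end{thm}
\bigskip

\noindent
4.3. {\bf Computation of the formal algebra.}
For each type $(m,n)$, consider the linear map
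\begin{align}\label{eqn:partial}
\partial_{m,n}:\big(L_k^{(m-1,n)}\oplus L_k^{(m,n-1)}\big)^{g}&\longrightarrow L_k^{(m,n)},\\
(a_i,b_i)_{1\leq i\leq g}&\longmapsto\sum_{i=1}^k\big([x_i,a_i]+[b_i,y_i]\big).\notag
\end{align}
It is surjective, because $L_k$ is generated in degree one. Its kernel therefore has dimension $D_{m,n}$.

\begin{prop}\label{prop:formal}
For $1\leq k\leq g$, the statement of Theorem~\ref{thm:main}\textnormal{(ii)} holds with $\cF_{g,k}$ in place of $\HZ_{g,k}$.
\end{prop}
\begin{proof}
Put $\alpha_i=\log\pr(\bA_i)$ and $\beta_i=\log\pr(\bB_i)$. If we impose only the shuffle relations and the normalization, we obtain the polynomial algebra on the coefficients, in a basis of $L_k$, of the components
\begin{equation}\label{eqn:coord}
\alpha_i^{(m-1,n)},\quad\beta_i^{(m,n-1)}\qquad(1\leq i\leq g,\ m\geq0,\ n\geq2).
\end{equation}
We call the coefficients of \eqref{eqn:coord} the \textit{coordinates of type $(m,n)$}. By the series for $\exp$ and $\log$, the coordinates and the symbols of type $\preceq(m,n)$ generate the same subalgebra.

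The surface relation reads $E=\pr(c)$, where
\[
E=\log\prod_{i=1}^g\big(e^{\beta_i}e^{\pr(x_i)}\big)e^{\alpha_i}\big(e^{\beta_i}e^{\pr(x_i)}\big)^{-1}e^{-\alpha_i}.
\]
In length at most one it holds identically, by the normalization. What remains are the equations $E^{(m,n)}=0$ for $n\geq2$. We claim that
\begin{equation}\label{eqn:triangular}
E^{(m,n)}=\partial_{m,n}\big(\alpha_i^{(m-1,n)},\beta_i^{(m,n-1)}\big)+E'_{m,n},
\end{equation}
where $E'_{m,n}$ involves only coordinates of type strictly smaller than $(m,n)$.

By the Baker--Campbell--Hausdorff formula, $E$ is a series of Lie monomials in the $\alpha_i$, $\beta_i$ and $\pr(x_i)$. It has no linear part, and its quadratic part is $\sum_i[\pr(x_i)+\beta_i,\alpha_i]$. Every monomial contains some $\alpha_i$, since $E$ vanishes when all the $\alpha_i$ do. Expand the monomials into bihomogeneous terms, and consider a term of weight $m$ and length $n$.

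If it has a factor $\alpha_i^{(m'-1,n')}$, then it has a further factor, so $(m',n')\preceq(m,n)$. Equality forces the term to be $[\pr(x_i),\alpha_i^{(m-1,n)}]$. If it has a factor $\beta_i^{(m',n'-1)}$, then it has a further factor of positive length, so again $(m',n')\preceq(m,n)$. Equality now forces the term to be $[\beta_i^{(m,n-1)},\pr(y_i)]$. This proves \eqref{eqn:triangular}.

After a linear change, the coordinates of type $(m,n)$ consist of the $W_{m,n}$ components of $\partial_{m,n}$ and $D_{m,n}$ others. The equations $E^{(m,n)}=0$ express the former as polynomials in coordinates of smaller type, and impose nothing else.
\end{proof}
\bigskip

\noindent
4.4. {\bf A lower bound from the mapping class group.}
Let $V_k$ be the quotient of $L_k\otimes\C$ by the elements of degree at least $d$, and write $\pr$ also for the projection $V\to V_k$.

\begin{prop}\label{prop:rank}
If $1\leq k<g$, then the linear map $D\mapsto\pr\circ D^+$ on $\fg$ has rank at least $\sum_{m+n\leq d}D_{m,n}$.
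\end{prop}
\begin{proof}
The map is defined on all derivations and respects the degree. If the lowest components of some elements of $\fg$ have linearly independent images, then so do the elements themselves. It is therefore enough to bound the rank on $\fj$.

Let $H$ be the span of the $x_i$ and $y_i$. The derivations of $L$ which kill $c$ form $\mathfrak{sp}(H)$ in degree zero, and a copy of $\Lambda^3H$ in degree one. The former lie in $\fj$, because $\Gamma$ surjects onto $\Sp_{2g}(\Z)$, which is Zariski dense in $\Sp_{2g}$. If $f\in\Gamma$ acts trivially on homology, then $\log f\in\fg$, and its component of degree one is the value at $f$ of the first Johnson homomorphism. By Johnson's theorem \cite{J}, these values span $\Lambda^3H$ for $g\geq2$.

Hence $\fj$ contains the truncation of the Lie algebra $\fm$ generated by $\mathfrak{sp}(H)$ and $\Lambda^3H$. For $D$ of type $(m,n)$ with $n\geq2$, we have $D^+=D$. If $m+n\leq d$, the elements $D(x_i)$ and $D(y_i)$ have degree less than $d$, and are not affected by the truncation. By Proposition~\ref{prop:app} of the appendix, the tuples $(\pr D(y_i),\pr D(x_i))_i$, for $D\in\fm$ of type $(m,n)$, fill out the kernel of $\partial_{m,n}$. This kernel has dimension $D_{m,n}$.
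\end{proof}
\bigskip

\noindent
4.5. {\bf End of the proof of the main result.}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:formal}, it suffices to prove the first assertion of (i). The assertion about functions on $\cM$ follows from it by restricting a relation to each fibre of $\cT\to\cM$. Let $t_0$ be a marking of $(\Sigma,P,v)$, and fix $d\geq2$.

The coordinates of the types $(m,n)$ with $m+n\leq d$ are the non-constant coefficients of the $\alpha_i$ and $\beta_i$ in degree less than $d$. The spectrum $X$ of the subalgebra of $\cF_{g,k}\otimes\C$ which they generate is thus a closed subvariety of $V_k^{2g}$. By Proposition~\ref{prop:formal}, $X$ is an affine space of dimension $\sum_{m+n\leq d}D_{m,n}$. Each marked curve defines a point of $X$. Let $Z\subset X$ be the Zariski closure of the points defined by the $t_0f$, $f\in\Gamma$. As $d$ is arbitrary, we have to show that $Z=X$.

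The elements $\log\rho_{t_0}(A_i)$ and $\log\rho_{t_0}(B_i)$ are free generators of the free nilpotent Lie algebra $V$. So the equations
\[
\varphi(\rho_{t_0}(A_i))=e^{\alpha_i},\qquad\varphi(\rho_{t_0}(B_i))=e^{\beta_i}e^{\pr(x_i)}
\]
define an isomorphism between the variety $\Hom(V,V_k)$ of Lie algebra morphisms $\varphi$ and $V_k^{2g}$. Under this isomorphism, the point of a marked curve $t$ is $\pr\circ\theta_t$.

Consider the morphism
\[
\Phi:\cG\cap QU\longrightarrow\Hom(V,V_k),\qquad h\longmapsto\pr\circ\nu(h).
\]
By Theorem~\ref{thm:gauss}, its source contains the image of $\Gamma$, and $\Phi(f)$ is the point of $t_0f$. Since $\Gamma$ is Zariski dense in $\cG$, the image of $\Phi$ lies in $Z$. The differential of $\Phi$ at $1$ is $D\mapsto\pr\circ D^+$. By Proposition~\ref{prop:rank}, we get $\dim Z\geq\dim X$. Since $X$ is irreducible, $Z=X$.
\end{proof}
\bigskip

\noindent
4.6. {\bf Values with arbitrary indices.}

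\begin{proof}[Proof of Theorem~\ref{thm:all}]
By Theorem~\ref{thm:gauss}, the closure of the $\theta_t$ lies in $U$ and contains $\nu(\Gamma)$. It therefore contains $\nu(\cG\cap QU)$, which contains $\cG\cap U$. We must show that $\theta_t\in\cG$ for all $t$.

Let $T$ be a finite direct sum of spaces $V^{\otimes a}\otimes(V^\vee)^{\otimes b}$. It is graded by weight, length and degree, with dual letters counted negatively. Write $T^j$ for its part of length $j$. By Proposition~\ref{prop:hodge}, we have $F_t^{-j}T=\theta_t^{-1}(T^{\leq j})$. The subspace $W_{-s}T$ is the part of degree at least $s$.

By Theorem~\ref{thm:hain}(iii) and the theorem of the fixed part \cite{SZ}, the invariants $T^{\cG}$ form a mixed Hodge substructure of $T$ whose Hodge filtration does not depend on $t$. Its graded quotients for $W$ consist of symplectic invariants in tensor powers of $H_1(\Sigma)$ and its dual. These have Hodge types of the form $(-j,-j)$. Hence
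\[
T^{\cG}=\bigoplus_jS_j,\qquad S_j=T^{\cG}\cap F_t^{-j}\cap W_{-2j},
\]
and $S_j$ does not depend on $t$.

We claim that $S_j\subset T^j$. Taking $t=t_0$ gives $S_j\subset T^{\leq j}$. For the other bound, let $f_0\in\Gamma$ be given by $A_i\mapsto A_i$ and $B_i\mapsto B_iA_i$. It fixes the $\log\rho_{t_0}(A_i)$ and acts trivially on $V/\fn$, so $f_0\in U$, as in the proof of Theorem~\ref{thm:gauss}. The component of degree zero of $\log f_0$ is the derivation $D_0$ with $D_0(x_i)=y_i$ and $D_0(y_i)=0$.

Let $0\neq\xi\in S_j$. Let $j'$ be the smallest length which occurs in $\xi$, and let $\xi'$ be the component of smallest degree among those of length $j'$. From $(\log f_0)\xi=0$ we get $D_0\xi'=0$. The degree of $\xi'$ is at least $2j$. If $j'<j$, then the weight of $\xi'$ exceeds its length. But $D_0$ is the lowering operator of an $\mathfrak{sl}_2$-action whose Cartan element is weight minus length, so it is injective on such components. This contradiction proves the claim.

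For $\xi\in S_j$, we now have $\theta_t\xi\in T^{\leq j}$, because $\xi\in F_t^{-j}$. We also have $\theta_t\xi-\xi\in T^{>j}$, because $\theta_t\in U$. So $\theta_t\xi=\xi$, and $\theta_t$ fixes $T^{\cG}$ pointwise for every $T$. The group $\cG$ has no non-trivial characters, so by Chevalley's theorem it is the pointwise stabilizer of its invariant tensors. Thus $\theta_t\in\cG$, which proves the first assertion.

The claim also shows that every $T^{\cG}$ is graded by the length. The torus which defines this grading therefore normalizes $\cG$, and $\fg=\bigoplus_j\fg^j$, where $\fg^j$ raises the length by $j$.

Now take $d=m+n$, and let $U'\subset U$ be the normal subgroup of those $u$ for which $u-1$ raises the length by at least $n$. To give $u$ modulo $U'$ is the same as to give the $u(\log\rho_{t_0}(A_i))$ in length at most $n$, and the $u(\log\rho_{t_0}(B_i))$ in length at most $n-1$. So the values of type $\preceq(m,n)$ generate the pullback of the coordinate ring of $U/U'$ under $t\mapsto\theta_t$. By the first assertion, this is the coordinate ring of the image of $\cG\cap U$ in $U/U'$. That image is a unipotent group, hence an affine space. Its dimension is
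\[
\sum_{j=1}^{n-1}\dim\fg^j=\sum_{(m',n')\preceq(m,n)}\dim\fj^{(m',n')}.\qedhere
\]
\end{proof}

\begin{rmk}\label{rmk:sharp}
For $k=g$, the number $D_{m,n}$ is the dimension of the space of all derivations of type $(m,n)$ which kill $c$. For $g\geq3$, Morita's trace \cite{Mo} maps those of degree three onto $\mathrm{Sym}^3H$, and vanishes on the Johnson image. Hence $\dim\fj^{(1,4)}<D_{1,4}$. So the evident relations do not give all relations over $\C$ when $k=g$, and Theorem~\ref{thm:main} fails in this case.
\end{rmk}
\bigskip

\noindent
4.7. {\bf Values attached to a single handle.}
Write $I(n_1,\dots,n_l)$ for the value $I^{A_1}(J_1,\dots,J_l)$ in which $J_r$ consists of $n_r+1$ copies of the index $1$. For $g=1$, these are the A-elliptic multiple zeta values, in the normalization of Remark~\ref{rmk:elliptic}.

\begin{cor}\label{cor:handle}
\begin{enumerate}
\item The values $I(n_1,\dots,n_l)$ with $l\leq2$ satisfy the same polynomial relations in every genus $g\geq1$.
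\item If $g\geq N+3$, then all polynomial relations between the $I(n_1,\dots,n_l)$ of weight at most $N$, and of any length, follow from the shuffle relations and the relations between those of length at most two.
\end{enumerate}
\end{cor}
\begin{proof}
We use the notation of the proof of Proposition~\ref{prop:formal}, with $k=1$.

(i) For $i>1$, we have $\pr(x_i)=0$, and $\alpha_i$ has length at least two. So the $i$-th factor in $E$ is $1$ modulo length three. The equations $E^{(m,2)}=0$ thus involve only $\alpha_1$ and $\beta_1$, and are the same for all $g$. By \eqref{eqn:triangular}, each of their solutions extends to a solution of all the equations. We need to see that the points coming from marked curves are Zariski dense among these solutions. For $g\geq2$, this follows from Theorem~\ref{thm:main}. For $g=1$, the number $D_{m,2}$ is $1$ for even $m$ and $0$ for odd $m$. Since $\varepsilon_m\in\fj^{(m,2)}$ for even $m$, density follows from Theorem~\ref{thm:all}.

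(ii) Fix a solution of the equations in length two, and prescribe arbitrarily the components of $\alpha_1$ of weight at most $N$ and length at least three. By Theorem~\ref{thm:main}, it suffices to complete these data to a solution of all the equations.

Put $\beta_i=\ad(x_1)^{i-2}(y_1)$ for $2\leq i\leq g$. We solve $E^{(m,n)}=0$ for $n\geq3$ by induction on $n$, and for fixed $n$ by induction on $m$. Components which are not mentioned are set to zero.

Suppose $m\leq N+1$. We use as unknowns the $\alpha_i^{(m-i+2,n-1)}$ with $2\leq i\leq m+2$. For $i>1$, every monomial of $E$ which contains $\alpha_i$ also contains $\beta_i$. So these unknowns occur in no earlier equation, and they enter $E^{(m,n)}$ only through
\[
\sum_{i=2}^{m+2}\big[\beta_i,\alpha_i^{(m-i+2,n-1)}\big].
\]
This sum takes every value in $L_1^{(m,n)}$, since $\beta_2,\dots,\beta_{m+2}$ are all the free generators of weight at most $m$ of the ideal generated by $y_1$ in $L_1$.

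Suppose $m>N+1$. Then $\alpha_1^{(m-1,n)}$ and $\beta_1^{(m,n-1)}$ have not been prescribed. By \eqref{eqn:triangular}, they occur in no earlier equation, and they can be chosen so that $E^{(m,n)}=0$.
\end{proof}

\section{Outlook}

For $g=2$ and $k=1$, formula \eqref{eqn:D} gives the following numbers of generators.
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|c|}
\hline
$m$ & 0&1&2&3&4&5&6\\
\hline\hline
$D_{m,2}$ & 2&1&3&2&4&3&5\\
\hline
$D_{m,3}$ & 0&1&2&5&5&9&11\\
\hline
$D_{m,4}$ & 0&1&4&5&12&16&26\\
\hline
\end{tabular}
\end{center}

By the Main Theorem, a relation that does not follow from the evident ones must use the index $g$. Theorem~\ref{thm:all} measures these further relations by the cokernel of the Johnson homomorphism, which is not known in general for a fixed genus. It is largely known in a stable range. Kupers and Randal-Williams \cite{KRW} prove that, in degree at most $g/3$, the graded Torelli Lie algebra is Koszul and the kernel of the Johnson homomorphism consists of trivial representations. For $m\neq n$ and $3(m+n-2)\leq g$, the number $\dim\fj^{(m,n)}$ of generators of type $(m,n)$ can therefore be read off from the character computed in \cite{GG}.

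Two problems remain for $k=g$. One is to write the additional relations as explicit identities between the integrals \eqref{eqn:values}. The other is to find their field of definition, since classical multiple zeta values are to be expected among their coefficients. In genus one there is no handle to spare, and our method gives no new information on the dimensions asked for in \cite{M1}.

\appendix
\section{Building trees from tripods}

We prove here the statement used in Proposition~\ref{prop:rank}. Let $H$ be the span of the $x_i$ and $y_i$, with the symplectic form for which these are a symplectic basis. Let $\fh$ be the Lie algebra of the derivations of $L$ which kill $c$, and let $\fm\subset\fh$ be the subalgebra generated by the derivations of degree zero and one. Both are graded by the type.

\begin{prop}\label{prop:app}
Let $1\leq k<g$. For all $m\geq0$ and $n\geq2$, the map
\begin{equation}\label{eqn:app}
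\fm^{(m,n)}\longrightarrow\ker\partial_{m,n},\qquad D\longmapsto\big(\pr D(y_i),\pr D(x_i)\big)_{1\leq i\leq g},
\end{equation}
is surjective.
\end{prop}

We use the standard description of $\fh$ by trees \cite{Ko,GL}. It is spanned by unitrivalent trees with at least two leaves, whose trivalent vertices are cyclically oriented and whose leaves are labelled by $H$. Such a tree sends $h\in H$ to a sum over its leaves. The summand is the symplectic product of the label with $h$, times the Lie monomial obtained by taking that leaf as the root. The bracket of two trees is the sum of all ways of gluing a leaf of the first to a leaf of the second, each multiplied by the symplectic product of the two labels. For Lie monomials $a$ and $b$, let $\langle a,b\rangle$ be the tree obtained by joining their roots. The subalgebra $\fm$ is generated by the trees with two or three leaves.

\begin{proof}
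Write $H=H'\oplus H''$, where $H'$ is spanned by the $x_i,y_i$ with $i\leq k$, and $H''$ by the others. We label the leaves by generators. Let $\fh_{\geq r}$ be the span of the trees with at least $r$ labels in $H''$. A gluing uses up two leaves, so
\begin{equation}\label{eqn:filt}
[\fh_{\geq r},\fh_{\geq s}]\subset\fh_{\geq r+s-2}.
\end{equation}

The formula \eqref{eqn:app} defines a map on all of $\fh^{(m,n)}$, and this map is surjective. Indeed, let $(a_i,b_i)_i\in\ker\partial_{m,n}$. The entries with $i\leq k$ define a derivation of $L_k$ which kills $\pr(c)$, and we extend it by zero on $H''$. The entries with $i>k$ are produced, up to sign, by the trees $\langle x_i,a_i\rangle$ and $\langle y_i,b_i\rangle$. Moreover, the map vanishes on $\fh_{\geq2}$, since a label in $H''$ remains whichever leaf is taken as the root. It is therefore enough to show that
\[
\fm+\fh_{\geq2}=\fh.
\]

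We first treat the trees with exactly one label in $H''$. These are the $\langle z,a\rangle$, where $z\in\{x_i,y_i\}$ for some $i>k$, and $a\in L_k$. We use induction on the degree of $a$. If $a\in H'$, the tree has two leaves and lies in $\fm$. Suppose that $\xi\in\fm$ is congruent to $\langle z,a\rangle$ modulo $\fh_{\geq2}$, and let $h\in H'$. The tripod $\langle x_i,[h,y_i]\rangle$ lies in $\fm\cap\fh_{\geq2}$.

In the bracket of this tripod with $\langle z,a\rangle$, the gluings at the leaf $h$ have three labels in $H''$. There is exactly one other non-zero gluing, which joins $z$ to the leaf $x_i$ or $y_i$ that pairs with it. The remaining leaf in $H''$ is again labelled by $z$. Together with \eqref{eqn:filt}, this gives
\[
\big[\langle x_i,[h,y_i]\rangle,\xi\big]\equiv\pm\langle z,[h,a]\rangle\pmod{\fh_{\geq2}}.
\]
The elements $[h,a]$ span $L_k$ in the next degree. Hence $\fh_{\geq1}\subset\fm+\fh_{\geq2}$.

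A tree with no label in $H''$ has the form $\langle a,b\rangle$ with $a,b\in L_k$. Since $g>k$, the first step provides $\xi,\zeta\in\fm$ which are congruent to $\langle x_g,a\rangle$ and $\langle y_g,b\rangle$ modulo $\fh_{\geq2}$. By \eqref{eqn:filt},
\[
[\xi,\zeta]\equiv\pm\langle a,b\rangle\pmod{\fh_{\geq1}},
\]
because every gluing other than that of $x_g$ to $y_g$ leaves a label in $H''$. Thus $\fh=\fm+\fh_{\geq1}=\fm+\fh_{\geq2}$.
\end{proof}

\end{document}
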